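# Morita equivalence of arbitrary semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lawson characterized Morita equivalence of semigroups with local units by Cauchy completions, joint enlargements and Morita contexts. We remove all hypotheses on the semigroups. Asymptotic versions of his three conditions characterize the existence of a Morita equivalence implemented by biacts. A larger completion is a complete invariant for unrestricted Morita equivalence. The two notions of equivalence coincide on a class containing all factorizable and all finite semigroups. In general they differ, and we prove that no criterion in the style of enlargements or contexts can describe the unrestricted notion. Indeed, there are two computable semigroups whose Morita equivalence is independent of ZFC.

## 1. Introduction

Semigroups are nonempty, $S^1$ is $S$ with a new identity adjoined, and maps compose from right to left. A left $S$-act $X$ is *firm* if $\mu_X\colon S\otimes_SX\to X$, $s\otimes x\mapsto sx$, is bijective. (Lawson says "closed".) Firm acts form the category $S\text{-FAct}$. Semigroups $S,T$ are *Morita equivalent* if $S\text{-FAct}\simeq T\text{-FAct}$.

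### 1.1 Known results

Lawson [La, Theorem 1.1] proved that the following are equivalent for semigroups $S,T$ with local units:

- (i) $S$ and $T$ are Morita equivalent;
- (ii) their Cauchy completions $C(S)$ and $C(T)$ are equivalent;
- (iii) they have a joint enlargement;
- (iv) they are connected by a unitary Morita context with surjective maps.

The strongest extensions I know are these.

- Following [LMR], Laan and Reimaa [LR, Theorem 4.11] proved (i)⇔(iv) for *factorizable* semigroups, those with $S^2=S$. See [Le] for enlargements in this class.
- Funk, Lawson and Steinberg [FLS] proved (i)⇔(ii) for semigroups with one-sided local units.
- Reimaa, Laan and Tart [RLT] showed that $S$ is always Morita equivalent to $S^n$, and deduced (i)⇔(ii) for finite semigroups.
- Laan and Márki [LM2] treated a class of "fair" semigroups.

Condition (iv) forces factorizability [LM1]. Lawson records the view that the factorizable semigroups are the largest class with a useful Morita theory. Here we treat all semigroups.

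### 1.2 Definitions

A *ray* is a sequence $\sigma=(s_1,s_2,\dots)\in S^\omega$. Put $\sigma(m,n)=s_{m+1}\cdots s_n$ and $\sigma_n=\sigma(0,n)$. An element $a$ of a right $S$-act has a property *$S$-eventually* if, for every ray $\sigma$, the element $a\sigma_n$ has it for all large $n$. We write $A\subseteq_SB$ if every element of $A$ is $S$-eventually in $B$.

Write $s\approx s'$ if for every ray $\sigma$ there is an $n$ with $s\sigma_n=s'\sigma_n$. This is a congruence, and we put $\bar S=S/{\approx}$. The semigroups $S$ and $\bar S$ have the same firm left acts (Lemma 2.2).

**The ray category.** For a ray $\sigma$, let $F_\sigma$ be the left act
$$F_\sigma=\langle x_0,x_1,\dots\mid x_{n-1}=s_nx_n\ (n\ge1)\rangle .$$
The category $\mathcal R(S)$ has the rays as objects and the $S$-maps $F_\sigma\to F_\tau$ as arrows. The constant ray at an idempotent $e$ gives the act $Se$, so $\mathcal R(S)$ extends the Cauchy completion.

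Give $S^\omega$ the product of the discrete topologies. Give the set of arrows the coarsest topology for which source and target are continuous and all sets $\{f: f(x_n)=ux_m\}$, $u\in S^1$, are open. A *continuous equivalence* is an equivalence in which both functors and both natural isomorphisms are continuous.

**Asymptotic joint enlargements.** This means a semigroup $R$ containing copies of $S$ and $T$ such that
$$\text{(E1) } SRS\subseteq_SS,\qquad \text{(E2) } S\subseteq_SRTR,\qquad \text{(E3) } TRS\subseteq_ST^2R,$$
and the same holds with $S$ and $T$ interchanged.

**Asymptotic Morita contexts.** This means biacts ${}_SP_T$ and ${}_TQ_S$, sub-biacts $D\subseteq P\otimes_TQ$ and $D'\subseteq Q\otimes_SP$, and biact maps $\langle\,,\rangle\colon D\to S$ and $[\,,]\colon D'\to T$, such that

- (C1) $q\langle p,q'\rangle=[q,p]q'$ whenever both pairings are defined;
- (C2) $P\otimes_TQ\subseteq_SD$;
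- (C3) $S\subseteq_S\operatorname{im}\langle\,,\rangle$;
- (C4) $Q\subseteq_STQ$;

and the same holds with $(S,P,D,\langle\,,\rangle)$ and $(T,Q,D',[\,,])$ interchanged.

**Tensor equivalences.** This means biacts ${}_SP_T$ and ${}_TQ_S$ such that $Q\otimes_S-$ and $P\otimes_T-$ preserve firmness, together with biact maps
$$P\otimes_TQ\leftarrow D\to S^1,\qquad Q\otimes_SP\leftarrow D'\to T^1$$
that become bijective on tensoring with any firm left act. Then $Q\otimes_S-$ and $P\otimes_T-$ are inverse equivalences between $S\text{-FAct}$ and $T\text{-FAct}$.

Finally, a right act $A$ is *cofirm* if $A\to\operatorname{Hom}_S(S,A)$, $a\mapsto(s\mapsto as)$, is bijective. Let $\mathcal E(S)$ be the category of cofirm right acts.

### 1.3 New results

**Theorem A.** *For arbitrary semigroups $S$ and $T$, the following are equivalent.*

1. *$S$ and $T$ are Morita equivalent by a tensor equivalence.*
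2. *$\mathcal E(S)$ and $\mathcal E(T)$ are equivalent.*
3. *$\mathcal R(S)$ and $\mathcal R(T)$ are continuously equivalent.*
4. *$\bar S$ and $\bar T$ have an asymptotic joint enlargement.*
5. *$\bar S$ and $\bar T$ are connected by an asymptotic Morita context.*

For example, $(\mathbb Z,+)$ is an asymptotic joint enlargement of itself and $(\mathbb Z_{>0},+)$, although the latter has no factorizable subsemigroup.

For unrestricted equivalences we enlarge the ray category. Call a map of left acts $A\to B$ *deep* if it factors through $\mu_B$ by an $S$-map. A *telescope* is a sequence $A_0\to A_1\to\cdots$ of deep maps between finitely presented left acts. Telescopes form a category $\operatorname{Tel}(S)$ with hom-sets $\lim_n\operatorname{colim}_m\operatorname{Hom}(A_n,B_m)$. Rays are exactly the telescopes with all $A_n=S^1$.

**Theorem B.** *Arbitrary semigroups $S$ and $T$ are Morita equivalent if and only if $\operatorname{Tel}(S)\simeq\operatorname{Tel}(T)$.*

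Call $S$ *nearly factorizable*, with *core* $I$, if $I=I^2$ is an ideal and $S\subseteq_SI$. This holds if $S^n=S^{n+1}$ for some $n$. It also holds if $S$ has the descending chain condition on principal two-sided ideals (§5).

**Theorem C.** *Let $S,T$ be nearly factorizable, with cores $I,J$. The following are equivalent.*

- (a) *$S$ and $T$ are Morita equivalent.*
- (b) *The conditions of Theorem A hold.*
- (c) *$\mathcal R(S)$ and $\mathcal R(T)$ are equivalent as ordinary categories.*
- (d) *$I$ and $J$ have a joint enlargement.*
- (e) *$I$ and $J$ are connected by a unitary Morita context with surjective maps.*

*If $S\subseteq_SSE(S)S$ and $T\subseteq_TTE(T)T$, where $E$ denotes the set of idempotents, these are also equivalent to $C(S)\simeq C(T)$.*

Thus, for semigroups with local units, the conditions of Theorem A are equivalent to Lawson's. Condition (c) supplies the missing analogue of (ii) for factorizable semigroups. The proof of Theorem C uses the theorem of Laan and Reimaa. The proofs of Theorems A and B do not.

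The last theorem shows that the division into Theorems A and B is unavoidable. A *witness criterion*, defined precisely in §6, asks for an auxiliary structure of any cardinality satisfying first-order and "eventually" axioms. Conditions (ii), (iii) and (iv) are of this kind.

**Theorem D.**

1. *Some Morita equivalent semigroups admit no tensor equivalence.*
2. *No witness criterion characterizes Morita equivalence, even for countable semigroups.*
3. *If ZFC is consistent, there are two computable semigroups whose Morita equivalence is independent of ZFC.*
4. *Some semigroups have abstractly equivalent ray categories but are not Morita equivalent.*

### 1.4 Sources of ideas

Modules built from sequences go back to Bass [Ba]. They and "eventual" conditions are used for nonunital rings by Quillen [Q] and by García and Marín [GM]. See [CLW] for Morita theory of quotient categories of modules. The semigroup in §3.1 is a consolidation, as in [La]. Recovering a category from sheaves on a space of models follows an idea of Butz and Moerdijk [BM]; see also [Fo]. Section 4 uses standard methods for accessible categories [AR], and Proposition 5.1 is in the spirit of Johnstone and Joyal [JJ].

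## 2. Stalks and cofirm acts

Let $\rho_s\colon S^1\to S^1$ be right multiplication by $s$. Then $F_\sigma$ is the colimit of the sequence of maps $\rho_{s_1},\rho_{s_2},\dots$. So for a right act $A$, the *stalk* $A_\sigma=A\otimes_SF_\sigma$ consists of the elements $a\otimes x_n$, and
$$a\otimes x_n=b\otimes x_m\iff a\sigma(n,k)=b\sigma(m,k)\text{ for some, hence all, large }k.\tag{2.1}$$
Taking $A=S^1$ describes equality in $F_\sigma$. Stalks preserve colimits and finite limits.

An equality (2.1) that holds at $\sigma$ also holds near $\sigma$. This gives the following test.

**Continuity test.** A family of arrows $f_w$ of $\mathcal R(S)$ is continuous in $w$ if and only if its source and target are continuous and, for each $n$, a single formula $f_w(x_n)=ux_m$ holds near any given $w$.

In particular, identities, composition and inversion of isomorphisms are continuous.

A map $f\colon A\to B$ of right acts is a *weak isomorphism* if it is bijective on all stalks. By (2.1), this means that $B\subseteq_Sf(A)$ and that any two elements with the same image are eventually equal. The inclusion $S\to S^1$ is a weak isomorphism, so every $F_\sigma$ is firm.

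**Lemma 2.1.**

- (a) *A right act $Z$ is cofirm if and only if $\operatorname{Hom}(f,Z)$ is bijective for every weak isomorphism $f$.*
- (b) *Every right act has a reflection $A\to\widehat A$ into $\mathcal E(S)$, and this map is a weak isomorphism. A map $f$ is a weak isomorphism if and only if $\widehat f$ is invertible.*
- (c) *A map $f$ is a weak isomorphism if and only if $f\otimes X$ is bijective for every firm left act $X$.*

*Proof.* (a) Cofirmness is the stated condition for $f\colon S\to S^1$. Conversely, let $Z$ be cofirm and let $f\colon A\to B$ be a weak isomorphism.

Call a subact $C$ of an act *saturated* if $aS\subseteq C$ implies $a\in C$. A saturated subact contains every element that is eventually in it. Indeed, if $a\notin C$, we can choose $s_1,s_2,\dots$ successively with $as_1\cdots s_n\notin C$.

The equalizer of two maps into $Z$ is saturated. So a map $B\to Z$ is determined by its restriction to $f(A)$. Now let $h\colon A\to Z$. The subact $\{(a,a'):h(a)=h(a')\}$ of $A\times A$ is saturated, so $h$ factors through $f(A)$. By Zorn's lemma, extend it maximally to a map $h\colon B_0\to Z$ on a subact of $B$. If $b\notin B_0$ and $bS\subseteq B_0$, there is $z\in Z$ with $h(bs)=zs$ for all $s$. Setting $h(b)=z$ contradicts maximality. So $B_0$ is saturated, and $B_0=B$.

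(b) The small object argument gives a map from $A$ to a cofirm act that is a transfinite composite of pushouts of coproducts of $S\to S^1$ and the codiagonal $S^1\sqcup_SS^1\to S^1$. Stalks preserve colimits, so this map is a weak isomorphism. The remaining claims follow from (a).

(c) For a set $W$ and a left act $X$, we have $\operatorname{Hom}(A,W^X)=W^{A\otimes X}$. If $X$ is firm, $W^X$ is therefore cofirm. By (a), a weak isomorphism $f$ makes $W^{f\otimes X}$ bijective for all $W$, so $f\otimes X$ is bijective. For the converse take $X=F_\sigma$. ∎

Call a quotient of $S$ *admissible* if its congruence is contained in $\approx$. Both $S$ and $\bar S$ are admissible quotients.

**Lemma 2.2.** *If $S'$ is an admissible quotient of $S$, then $S$ and $S'$ have the same firm left acts, and $\mathcal R(S)$ and $\mathcal R(S')$ are continuously equivalent.*

*Proof.* Suppose $X=SX$ and $x\in X$. There are a ray $\sigma$ and elements $z_n\in X$ with $x=\sigma_nz_n$ for all $n$. So $s\approx s'$ implies $s\otimes x=s'\otimes x$. Hence $X$ is an $S'$-act and $S\otimes_SX\cong S'\otimes_{S'}X$. This proves the first claim.

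The map $S^1\to S'^1$ is a weak isomorphism, so $F_\sigma\cong F_{\sigma'}$, where $\sigma'$ is the image of $\sigma$. Thus $\sigma\mapsto\sigma'$ is a continuous fully faithful functor. Any set-theoretic section $S'\to S$ gives a continuous quasi-inverse, with natural isomorphisms $x_n\mapsto x_n$. ∎

**Lemma 2.3.** *Let $\Gamma$ be a functor from right $S$-acts to a category $\mathcal C$ that inverts exactly the weak isomorphisms. Suppose there are a functor $\Psi$ in the other direction and natural maps $\eta\colon1\to\Psi\Gamma$ and $\varepsilon\colon\Gamma\Psi\to1$ with $\varepsilon\Gamma\circ\Gamma\eta=1$. If $\varepsilon$ is invertible, then $\mathcal E(S)\simeq\mathcal C$.*

*Proof.* The map $\Gamma\eta$ is invertible, so $\eta$ is a weak isomorphism. By Lemma 2.1(b), the functor $Y\mapsto\widehat{\Psi Y}$ is quasi-inverse to the restriction of $\Gamma$ to $\mathcal E(S)$. ∎

## 3. Proof of Theorem A

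We prove (2)⇒(4)⇒(5), then that (5) implies (1) and (3), and finally that each of (1) and (3) implies (2).

### 3.1 (2) implies (4)

Identify $\mathcal E(S)$ and $\mathcal E(T)$ with a single category $\mathcal E$. Put $U=\widehat{S^1}$ and $V=\widehat{T^1}$. Left multiplication gives homomorphisms $\alpha\colon S\to\operatorname{End}U$ and $\beta\colon T\to\operatorname{End}V$.

For $Z\in\mathcal E$, the set $\operatorname{Hom}(U,Z)$, with $S$ acting by precomposition, is the cofirm $S$-act $Z$. Under this identification, $\alpha$ is the weak isomorphism $S\to S^1\to U$. Eventually equal elements of a cofirm act are equal. Therefore
$$\alpha(S)\cong\bar S,\qquad \operatorname{End}U\subseteq_S\alpha(S),\tag{3.1}$$
and likewise for $\beta$.

**Claim.** A family $f_i\colon Z_i\to Z$ is jointly epic in $\mathcal E$ if and only if every map $U\to Z$ factors $S$-eventually through some $f_i$.

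Let $B$ be the union of the images of the $f_i$ in the $S$-act $Z$. The second condition says $Z\subseteq_SB$. If it holds, then $B\to Z$ is a weak isomorphism, and the family is jointly epic by Lemma 2.1(a). Conversely, if the family is jointly epic, the two maps from $Z$ to the reflection of $Z\sqcup_BZ$ agree. So the two copies of each $z\in Z$ are eventually equal in $Z\sqcup_BZ$. This means that $z$ is eventually in $B$, proving the claim.

The claim holds equally for $V$ and $T$. That version shows that the family of all maps $V\to U$ is jointly epic, and so is the family of all $\beta(t)\colon V\to V$. The version for $U$ and $S$ then gives:

- (α) every map $U\to U$ factors $S$-eventually through $V$;
- (β) every map $U\to V$ is $S$-eventually of the form $\beta(t)q$ with $q\colon U\to V$.

By (α) there are maps $U\to V$ and $V\to U$. Fix one of each. Regard $U$ and $V$ as distinct objects, and let $R$ be the disjoint union of the four hom-sets between them. Define $f\cdot g=fcg$, where $c$ is the identity if $f$ and $g$ are composable, and is the appropriate fixed map otherwise.

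This product is associative, and $R$ contains $\bar S$ and $\bar T$. Condition (E1) follows from (3.1). Condition (E2) follows from (α) and then (β). Condition (E3) follows from (β) applied twice. The other three conditions follow by symmetry.

### 3.2 (4) implies (5)

**Proposition 3.1.** *Any two semigroups $S,T$ with an asymptotic joint enlargement $R$ are connected by an asymptotic Morita context.*

*Proof.* Put $P=SRT$ and $Q=TRS$. Define $\langle p,q\rangle=pq$ when $pq\in S$, and $[q,p]=qp$ when $qp\in T$. Then (C1) is associativity, and (C2) follows from (E1).

Let $\sigma$ be a ray and $q\in Q$. By (E3), some $q\sigma_n$ lies in $T^2R$, and then $q\sigma_{n+1}\in TQ$. This is (C4).

By (E2), some $\sigma_n$ lies in $RTR$. For $s\in S$ we then have $s\sigma_{n+1}\in SRQ$. By (C4), $s\sigma_m\in SRTQ=PQ$ for large $m$. This is (C3). The remaining conditions are symmetric. ∎

### 3.3 (5) implies (1) and (3)

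**Proposition 3.2.** *If admissible quotients of $S$ and $T$ are connected by an asymptotic Morita context, then (1) and (3) hold for $S$ and $T$.*

*Proof.* Until the last step, assume that the context connects $S$ and $T$ themselves.

**Step 1.** *Given $q\in Q$ and a ray $\sigma$ in $S$, there are $n\ge1$, $p'\in P$ and $q'\in Q$ such that $\sigma_n=\langle p',q'\rangle$ and $[q,p']$ is defined.*

By (C3), write $\sigma_{m_0}=\langle p,r_0\rangle$ with $m_0\ge1$. By (C4), choose $m_0<m_1<\cdots$ with
$$r_{j-1}\sigma(m_{j-1},m_j)=u_jr_j,\qquad u_j\in T,\ r_j\in Q.$$
Then $\sigma_{m_j}=\langle pu_1\cdots u_j,r_j\rangle$. By the symmetric form of (C2), $[q,pu_1\cdots u_j]$ is defined for large $j$.

**Step 2.** *Construction of a ray in $T$.*

The biact $Q$ is nonempty by (C3). Fix $q_0\in Q$. Given $\sigma$, apply Step 1 repeatedly to its tails. We obtain $0=n_0<n_1<\cdots$ and elements $p_k,q_k,t_k$ $(k\ge1)$ with
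$$\sigma(n_{k-1},n_k)=\langle p_k,q_k\rangle,\qquad t_k=[q_{k-1},p_k].$$
Take $n_k$ as small as possible, and choose $(p_k,q_k)$ as a fixed function of $q_{k-1}$ and $\sigma(n_{k-1},n_k)$. Then each of $n_k,p_k,q_k,t_k$ is a locally constant function of $\sigma$. So $\tau=H\sigma=(t_1,t_2,\dots)$ depends continuously on $\sigma$.

By (C1),
$$q_k\,\sigma(n_k,n_l)=\tau(k,l)\,q_l\qquad(k\le l).\tag{3.2}$$
Put $z_k=q_k\otimes x_{n_k}\in Q_\sigma$. Then $z_{k-1}=t_kz_k$. Writing $y_k$ for the generators of $F_\tau$, we get a $T$-map
$$\theta_\sigma\colon F_\tau\to Q_\sigma,\qquad y_k\mapsto z_k.$$

**Step 3.** *The map $\theta_\sigma$ is bijective.*

Every element of $Q_\sigma$ has the form $q\otimes x_{n_{k-1}}$ with $k\ge1$. For large $l$, the element $u=[q,p_k\tau(k,l)]$ is defined. By (3.2), $\sigma(n_{k-1},n_l)=\langle p_k\tau(k,l),q_l\rangle$. So (C1) gives $q\sigma(n_{k-1},n_l)=uq_l$, and $q\otimes x_{n_{k-1}}=uz_l$. Thus $\theta_\sigma$ is surjective.

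Any two elements of $F_\tau$ can be written as $uy_k$ and $u'y_k$ with $u,u'\in T^1$. Suppose $uz_k=u'z_k$. By (2.1) and (3.2), $u\tau(k,l)q_l=u'\tau(k,l)q_l$ for large $l$. Applying $[-,p_{l+1}]$ gives $u\tau(k,l+1)=u'\tau(k,l+1)$. Hence $uy_k=u'y_k$.

**Step 4.** *The maps $P\otimes_TQ\leftarrow D\to S^1$ are weak isomorphisms.*

The first is one by (C2), so $D_\sigma=P\otimes_TQ_\sigma$. The second is surjective on stalks by (C3).

By Step 3, any two elements of $D_\sigma$ can be written as $p\otimes z_k$ and $p'\otimes z_k$. Suppose they have the same image in $F_\sigma$. Replace $k$ by a large $l$, and $p,p'$ by $p\tau(k,l),p'\tau(k,l)$. By (3.2), we may then assume that $\langle p,q_k\rangle$ and $\langle p',q_k\rangle$ are defined and equal. Now
$$pt_{k+1}=\langle p,q_k\rangle p_{k+1}=\langle p',q_k\rangle p_{k+1}=p't_{k+1}.$$
Since $z_k=t_{k+1}z_{k+1}$, the two elements are equal.

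**Step 5.** *Condition (1).*

Each $Q_\sigma$ is a firm $T$-act by Step 3. So $T\otimes_TQ\to Q$ is a weak isomorphism of right $S$-acts. By Lemma 2.1(c), $Q\otimes_SX$ is firm whenever $X$ is. By the same lemma, the maps of Step 4 become bijective on tensoring with firm acts. With the symmetric statements, this gives a tensor equivalence.

**Step 6.** *Condition (3).*

For an arrow $f\colon\sigma\to\sigma'$ put $Hf=\theta_{\sigma'}^{-1}(Q\otimes f)\theta_\sigma$. This defines a functor $H\colon\mathcal R(S)\to\mathcal R(T)$. The formula for $\theta_\sigma(y_k)$ is locally constant in $\sigma$. So is the formula for $\theta_\sigma^{-1}(q\otimes x_n)$ found in Step 3. Hence $H$ passes the continuity test.

Symmetrically we obtain a continuous functor $K\colon\mathcal R(T)\to\mathcal R(S)$. The composite
$$F_{KH\sigma}\cong P\otimes_TF_{H\sigma}\cong P\otimes_TQ\otimes_SF_\sigma\cong F_\sigma$$
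is natural in $\sigma$. Its last map sends $p\otimes q\otimes x_n$ to $\langle p,q\sigma(n,m)\rangle x_m$ for large $m$, which is again a locally constant formula. So $KH\cong1$ continuously. Likewise $HK\cong1$.

**Step 7.** *Admissible quotients.*

Suppose the context connects admissible quotients $S',T'$. Then (3) passes from $S',T'$ to $S,T$ by Lemma 2.2. For (1), regard $P,Q$ as biacts over $S,T$, and use Lemma 2.2 again. Replace $D$ by the pullback $D\times_{S'^1}S^1$, and similarly $D'$. Both projections from this pullback are weak isomorphisms, because stalks preserve pullbacks. ∎

### 3.4 (1) implies (2)

Each $Q\otimes_SF_\sigma$ is firm. By Lemma 2.1(c), the functor $-\otimes_TQ$ therefore preserves weak isomorphisms, and so does $-\otimes_SP$. For a right $S$-act $A$, the natural maps
$$A\otimes_SP\otimes_TQ\leftarrow A\otimes_SD\to A$$
are bijective on stalks. The same holds with the roles of $S$ and $T$ interchanged. By Lemma 2.1(b), the functors $A\mapsto\widehat{A\otimes_SP}$ and $B\mapsto\widehat{B\otimes_TQ}$ are inverse equivalences between $\mathcal E(S)$ and $\mathcal E(T)$.

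### 3.5 (3) implies (2)

A *sheaf* on $\mathcal R(S)$ is a local homeomorphism $Y\to S^\omega$ with a functorial action of the arrows on its fibres that is jointly continuous. Morphisms are continuous equivariant maps over $S^\omega$. Sheaves pull back along continuous functors, and a continuous natural isomorphism induces an isomorphism between the two pullbacks. So continuously equivalent ray categories have equivalent sheaf categories. It remains to prove the following.

**Proposition 3.3.** *$\mathcal E(S)$ is equivalent to the category of sheaves on $\mathcal R(S)$.*

*Proof.* For a right act $A$, put $\Gamma A=\bigsqcup_\sigma A_\sigma$. Take as basic open sets the images of open sets under the sections $\sigma\mapsto a\otimes x_n$. By (2.1), this is a sheaf, with $f$ acting as $A\otimes f$. The functor $\Gamma$ inverts exactly the weak isomorphisms.

The sheaf $\Gamma S^1$ has fibres $F_\sigma$. Put $\Psi Y=\operatorname{Hom}(\Gamma S^1,Y)$, and define
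$$(\varphi s)(z)=\varphi(sz),\qquad \eta(a)(z)=a\otimes z,\qquad\varepsilon(\varphi\otimes z)=\varphi(z).\tag{3.3}$$
By Lemma 2.3, it suffices to show that $\varepsilon$ is bijective over each ray $\sigma=(s_1,s_2,\dots)$.

Let $O_k$ be the set of rays beginning with $s_1,\dots,s_k$. Given any ray $\tau=(t_1,t_2,\dots)$ in $S$ and any $z\in F_\tau$, write $z=ux_m$ with $u\in S$. Put
$$\pi=(s_1,\dots,s_k,u,t_{m+1},t_{m+2},\dots)\in O_k .$$
Then $x_{k+1+j}\mapsto x_{m+j}$ defines an isomorphism
$$g\colon F_\pi\to F_\tau\quad\text{with}\quad g(x_k)=z.\tag{3.4}$$
For fixed $u$ and $m$, it depends continuously on $\tau$.

*Surjectivity.* Let $y\in Y_\sigma$, and let $\lambda$ be a continuous local section through $y$. The arrows $f\colon\pi'\to\pi$ with $f\lambda(\pi')=\lambda(\pi)$ form a neighbourhood of $1_\sigma$. For large $k$, this neighbourhood contains
$$W_k=\{f\colon\pi'\to\pi\mid\pi,\pi'\in O_k,\ f(x_k)=x_k\}.$$
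Indeed, if a subbasic set $\{f:f(x_n)=ux_m\}$ contains $1_\sigma$, then $\sigma(n,k)=u\sigma(m,k)$ for large $k$, so the set contains $W_k$.

Fix such a $k$, and define $\varphi(z)=g\lambda(\pi)$ using (3.4). Let $g'\colon\pi'\to\tau$ be any arrow with $\pi'\in O_k$ and $g'(x_k)=z$. Then $g^{-1}g'\in W_k$, so $g'\lambda(\pi')=g\lambda(\pi)$. It follows that $\varphi$ is well defined and equivariant, and that it sends $x_k\in F_\sigma$ to $y$. It is continuous because $g$ depends continuously on $\tau$. Hence $y=\varepsilon(\varphi\otimes x_k)$.

*Injectivity.* Suppose $\varphi$ and $\varphi'$ agree at $x_n\in F_\sigma$. By continuity, there is $k\ge n$ such that they agree at $x_n\in F_\pi$ for all $\pi\in O_k$. Applying the arrows (3.4) gives $\varphi(\sigma(n,k)z)=\varphi'(\sigma(n,k)z)$ for all $z$. So $\varphi\sigma(n,k)=\varphi'\sigma(n,k)$, and $\varphi\otimes x_n=\varphi'\otimes x_n$. ∎

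This completes the proof of Theorem A.

## 4. Proof of Theorem B

The functor $S\otimes_S-$ preserves colimits, so firm acts are closed under colimits of acts.

**Step 1.** *The colimits of telescopes are exactly the countably presented firm acts.*

Let $f_n\colon A_n\to A_{n+1}$ be a telescope, with $f_n=\mu g_n$. Every $w\in S\otimes A_{n+1}$ satisfies $sw=s\otimes\mu(w)$. Hence
$$g_n(sa)=sg_n(a)=s\otimes f_n(a),$$
that is, $g_n\mu=S\otimes f_n$. So the $g_n$ induce an inverse to $\mu$ on the colimit. The colimit is therefore firm, and it is clearly countably presented.

Conversely, write a countably presented firm act as $X=\operatorname{colim}_nX_n$ with each $X_n$ finitely presented. The map $X_n\to X\cong\operatorname{colim}_mS\otimes X_m$ lifts to some $g\colon X_n\to S\otimes X_m$. After increasing $m$, the composite $\mu g$ is the transition map $X_n\to X_m$. So a subsequence of $(X_n)$ is a telescope.

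The hom-sets of $\operatorname{Tel}(S)$ are those between the colimits. Thus $\operatorname{Tel}(S)$ is equivalent to the category of countably presented firm acts.

**Step 2.** *Every map from a countably presented act $C$ to a firm act $X$ factors through the colimit of a telescope.*

Write $X$ as a filtered colimit of finitely presented acts $B_i$. Then $X\cong\operatorname{colim}S\otimes B_i$. So every map from a finitely presented act $A$ to $X$ factors as $A\to B_i\to X$ with the first map deep.

Write $C=\operatorname{colim}_nC_n$ with each $C_n$ finitely presented, and put $A_0=C_0$. Given $C_n\to A_n\to X$, factor $A_n\sqcup_{C_n}C_{n+1}\to X$ through a deep map to a finitely presented act $A_{n+1}$. Deep maps are closed under precomposition, so $(A_n)$ is a telescope. The map $C\to X$ factors through its colimit.

**Step 3.** *Conclusion.*

Every act $X$ is the colimit of the $\aleph_1$-filtered category of countably presented acts over $X$. If $X$ is firm, Step 2 shows that the firm ones form a cofinal, $\aleph_1$-filtered full subcategory.

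Countably presented firm acts are $\aleph_1$-presentable in $S\text{-FAct}$. Conversely, every $\aleph_1$-presentable object of $S\text{-FAct}$ is a retract of one of them, and so is countably presented. Thus $S\text{-FAct}$ is locally $\aleph_1$-presentable, and its category of $\aleph_1$-presentable objects is equivalent to $\operatorname{Tel}(S)$.

Equivalences preserve $\aleph_1$-presentable objects. Conversely, a locally $\aleph_1$-presentable category is the free completion of these objects under $\aleph_1$-filtered colimits [AR, Theorem 2.26]. Theorem B follows. ∎

## 5. Proof of Theorem C

We first check the claim about the descending chain condition on principal ideals. Call $a\in S$ *stable* if $a=\sigma_n$ for some ray $\sigma$ with $S^1\sigma_mS^1=S^1aS^1$ for all $m\ge n$. Under the chain condition, every ray has a stable partial product. So the ideal $I$ generated by the stable elements satisfies $S\subseteq_SI$. For $a$ as above, some $b=\sigma(n,m)$ is also stable, and $a\in S^1abS^1\subseteq I^2$. Hence $I=I^2$.

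Next, for any $S$, *the acts $F_\sigma$ are closed under colimits of sequences*, up to isomorphism. By (2.1), a map $F_\sigma\to F_\tau$ is induced by a commuting ladder from the sequence defining $F_\sigma$ to a subsequence of the one defining $F_\tau$. Repeating this turns a sequence of ray acts into an $\mathbb N\times\mathbb N$ diagram of copies of $S^1$. Its colimit is the colimit of its diagonal, whose maps have the form $\rho_s$ with $s\in S$.

**Proposition 5.1.** *If $S=S^2$, then $\mathcal E(S)$ is equivalent to the category of functors $\mathcal R(S)\to\mathbf{Set}$ that preserve colimits of sequences.*

*Proof.* Let $\Gamma A$ be the functor $\sigma\mapsto A_\sigma$. It preserves colimits of sequences, and $\Gamma$ inverts exactly the weak isomorphisms. Put $\Psi Y=\operatorname{Nat}(\Gamma S^1,Y)$ and use the formulas (3.3). By Lemma 2.3, it suffices to show that $\varepsilon$ is bijective at each ray $\sigma$. We regard $Y$ as a functor on ray acts. For an element $z$ of a left act $F$, let $\tilde z\colon S^1\to F$ be the map with $1\mapsto z$.

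Given $s\in S$, choose factorizations $s=u_0=r_1u_1$, $u_1=r_2u_2,\dots$ in $S$. Then $\rho_s$ factors as
$$S^1\xrightarrow{a}F_{(r_1,r_2,\dots)}\xrightarrow{b}S^1,\qquad a(1)=x_0,\quad b(x_j)=u_j.$$
Factor each $\rho_{s_n}$ in this way, as $b_na_n$ through a ray act $G_n$. Then $F_\sigma=\operatorname{colim}G_n$, with coprojections $\tilde x_nb_n$. Hence $Y(F_\sigma)=\operatorname{colim}Y(G_n)$.

*Surjectivity.* An element $y\in Y(F_\sigma)$ comes from some $y'\in Y(G_n)$. The formula $\varphi(z)=Y(\tilde zb_n)(y')$ defines a natural transformation with $\varphi(x_n)=y$.

*Injectivity.* Suppose $\varphi(x_n)=\varphi'(x_n)$. The element $x_n$ is the image of $a_{n+1}(1)\in G_{n+1}$. So for some $m>n$, the maps $\varphi$ and $\varphi'$ agree on the image $g\in G_m$ of $a_{n+1}(1)$. We have $b_m(g)=\sigma(n,m)$. Naturality along $\tilde zb_m$ gives $\varphi(\sigma(n,m)z)=\varphi'(\sigma(n,m)z)$ for every element $z$ of every ray act. Hence $\varphi\otimes x_n=\varphi'\otimes x_n$. ∎

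*Proof of Theorem C.* Since $I=I^2$ is an ideal and $S\subseteq_SI$, the semigroup $S$ is an asymptotic joint enlargement of $S$ and $I$. By Propositions 3.1 and 3.2, the pair $S,I$ satisfies the conditions of Theorem A. So does the pair $T,J$. Conditions (a), (b) and (c) are equivalence relations, so in proving (a)–(e) equivalent we may assume $S=I$ and $T=J$.

(a)⇒(e) is [LR, Theorem 4.11].

(e)⇒(d). The context gives an associative partial composition on $R=S\sqcup P\sqcup Q\sqcup T$. Make it total as in §3.1, using one fixed element of $P$ and one of $Q$. We have $SRS=S$ because $S^3=S$. We have $RSR=R$ because $S=S^3$, $P=S^2P$, $Q=QS^2$ and $T=QSP$. The same holds for $T$.

(d)⇒(b). A joint enlargement of factorizable semigroups satisfies (E1)–(E3), so Propositions 3.1 and 3.2 apply.

Clearly (b) implies (a) and (c). By Proposition 5.1, (c) implies condition (2) of Theorem A.

For the last assertion, return to the original $S$ and suppose $S\subseteq_SSE(S)S$. Every ray splits into blocks with products $aeb$, where $e$ is idempotent, and $\rho_{aeb}$ factors through $Se$. So every ray act is the colimit of a sequence of acts $Se$. These acts are finitely presented, and $\operatorname{Hom}(Se,Sf)=eSf$. They form a copy of $C(S)$, up to the convention for the direction of arrows.

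Hence $\mathcal R(S)$ is equivalent to the category of sequences in this subcategory, with hom-sets $\lim\operatorname{colim}\operatorname{Hom}$. So $C(S)$ determines $\mathcal R(S)$. Conversely, the objects $F$ of $\mathcal R(S)$ for which $\operatorname{Hom}(F,-)$ preserves colimits of sequences are the retracts of the acts $Se$. These retracts are again of the form $Sf$ with $f$ idempotent. So $\mathcal R(S)$ determines $C(S)$. ∎

**Example.** The factorizable semigroups $(\mathbb Q_{>0},+)$ and $(\mathbb R_{>0},+)$ both have empty Cauchy completion. Their ray acts are up-sets of $\mathbb Q$ and $\mathbb R$ respectively, and all maps between these are translations. Only the second ray category has uncountable hom-sets, so the semigroups are not Morita equivalent.

## 6. Proof of Theorem D

For a transitive relation $\prec$ on a set, let $M(\prec)$ be the semigroup $\{e_{ij}:i\prec j\}\cup\{0\}$, with $e_{ij}e_{jk}=e_{ik}$ and all other products $0$. Put $\mathfrak c=2^{\aleph_0}$.

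### 6.1 Semigroups from trees

Let $B$ be a tree on $2\times\omega$, with set of infinite branches $[B]$. Let $p[B]\subseteq2^\omega$ be the projection of $[B]$. Put $B^*=\{(u,v):(u,\lfloor v/2\rfloor)\in B\}$, rounding entrywise. Then $B^*$ has $\mathfrak c$ branches over each point of $p[B]$ and no other branches.

Consider the forest $2^{<\omega}\sqcup B^*$. For nodes $i,j$, write $i<j$ if $|i|<|j|$ and either $i$ is an initial segment of $j$ in the same tree, or $j=(u,v)\in B^*$ and $i\in2^{<\omega}$ is an initial segment of $u$.

The set of branches of the forest is $\mathfrak B=2^\omega\sqcup[B^*]$. For branches, write $b\le c$ if $b=c$ or $b$ is the first coordinate of $c\in[B^*]$. Put
$$S_B=M(<),\qquad T_B=M(\le).$$
The semigroup $S_B$ is countably infinite, and it is computable if $B$ is. The semigroup $T_B$ has local units.

A *child* of a node is an immediate successor in its own tree. The definitions give:

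- (F1) If $i<k$ and $|k|\ge|i|+2$, exactly one child $i^+$ of $i$ satisfies $i^+<k$.
- (F2) If $i<j$ and $j$ lies on $c$, exactly one branch $b\le c$ passes through $i$.
- (F3) If $b\le c$, $i$ lies on $b$, $j$ lies on $c$ and $|i|<|j|$, then $i<j$.

**Lemma 6.1.** *$S=S_B$ and $T=T_B$ are Morita equivalent.*

*Proof.* For an act $X$ over either semigroup, write $Z=0X$. This is the set of fixed points of $X$.

*Firm $T$-acts.* If $Y=TY$, then $Y=Z\sqcup\bigsqcup_bY_b$, where $Y_b=e_{bb}Y\setminus Z$. A tensor $t\otimes y$ equals $e_{bb}\otimes ty$ if $ty\in Y_b$, and equals $0\otimes ty$ if $ty\in Z$. So every such $Y$ is firm.

*Firm $S$-acts.* Let $X$ be firm. Send $(s,x)$ to $i$ if $s=e_{ij}$ and $sx\notin Z$, and to an extra symbol otherwise. This map is balanced. Hence $X\setminus Z=\bigsqcup_iX_i$, where $X_i=\bigcup_je_{ij}X\setminus Z$.

By (F1), there is a map of right acts $\partial\colon S^2\to S$ with $\partial e_{ik}=e_{i^+k}$ and $\partial0=0$. Since $X\cong S\otimes S\otimes X$, the formula $\partial(stx)=\partial(st)x$ defines a map $\partial\colon X\to X$. It fixes $Z$ pointwise.

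If $x\in X_i$, then $\partial x\in X_j$ for a child $j$ of $i$, and $x=e_{ij}\partial x$. If $j$ is a child of $i$ and $y\in X_j$, then $\partial(e_{ij}y)=y$, so $e_{ij}y\notin Z$. Thus
$$\bigsqcup_{j\text{ a child of }i}X_j\to X_i,\qquad y\mapsto e_{ij}y,\tag{6.1}$$
is a bijection with inverse $\partial$.

A *thread* along a branch $b$ is a family $\xi=(\xi_i)_{i\text{ on }b}$ in $X$ with $\xi_i=e_{ij}\xi_j$ for $i<j$ on $b$. A thread contained in $Z$ is constant, and we identify it with its value. By (6.1), every other thread has $\xi_i\in X_i$ for all $i$, and these threads partition $X\setminus Z$.

*The functors.* Let $\Psi X$ be the set of threads, with the identification just made. For $\xi$ along $c$, use (F3) to define a thread along $b\le c$ by
$$(e_{bc}\xi)_i=e_{ij}\xi_j\qquad(j\text{ on }c,\ |j|>|i|).$$
All other elements of $T$ send $\xi$ to $0\xi_j$. This makes $\Psi X$ a $T$-act with $T\Psi X=\Psi X$, functorially in $X$.

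For a firm $T$-act $Y$, put
$$\Phi Y=Z\sqcup\{y^{(i)}:y\in Y_b,\ i\text{ on }b\},$$
and write $z^{(i)}=z$ for $z\in Z$. Let $S$ fix $Z$. For $y\in Y_c$, put $e_{ij}y^{(j)}=(e_{bc}y)^{(i)}$, with $b$ given by (F2). All other elements of $S$ send $y^{(j)}$ to $0y$. This defines an $S$-act, functorially in $Y$.

The act $\Phi Y$ is firm. Indeed, $\mu$ is surjective, since $y^{(j)}=e_{jk}y^{(k)}$ for all later nodes $k$ on the branch of $y$. The same identity shows that $s\otimes y^{(j)}=0\otimes0y$ unless $s=e_{ij}$ for some $i$. In that case, let $i'$ be the child of $i$ on the branch $b$ of (F2). Then
$$e_{ij}\otimes y^{(j)}=e_{ik}\otimes y^{(k)}=e_{ii'}\otimes(e_{bc}y)^{(i')}.$$
Also $s\otimes z=0\otimes z$ for $z\in Z$. So each tensor is determined by its image under $\mu$.

Finally, the partition into threads shows that the natural maps
$$Y\to\Psi\Phi Y,\quad y\mapsto(y^{(i)})_i,\qquad\qquad\Phi\Psi X\to X,\quad\xi^{(i)}\mapsto\xi_i$$
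are bijective. They preserve the actions by construction. ∎

**Corollary 6.2.** *$S_B$ and $S_{B'}$ are Morita equivalent if and only if*
$$|p[B]|=|p[B']|\quad\text{and}\quad|2^\omega\setminus p[B]|=|2^\omega\setminus p[B']|.$$

*Proof.* By Lemma 6.1 and Lawson's theorem, they are Morita equivalent exactly when $C(T_B)\simeq C(T_{B'})$. The category $C(T_B)$ is the poset $\mathfrak B$ with a zero object and zero arrows adjoined. So the condition is that the two posets be isomorphic. The poset $\mathfrak B$ has an isolated point for each element of $2^\omega\setminus p[B]$. For each element of $p[B]$, it has a component consisting of one point below $\mathfrak c$ incomparable points. ∎

### 6.2 Proof of D(1)

Take any $B$. The semigroups $S_B$ and $T_B$ are Morita equivalent by Lemma 6.1. The space $S_B^\omega$ is separable. So the rays in the image of a continuous map $S_B^\omega\to T_B^\omega$ involve only countably many elements of $T_B$.

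Choose $b\in2^\omega$ that is not an index of any of these elements. Since $b$ is minimal, $T_Be_{bb}=\{e_{bb},0\}$, and every one of these elements acts on it as $0$. So every map from the act of a ray in the image to $T_Be_{bb}$ is zero. No continuous functor $\mathcal R(S_B)\to\mathcal R(T_B)$ is therefore essentially surjective. By Theorem A, there is no tensor equivalence. ∎

### 6.3 Proof of D(2)

A *witness criterion* is given by a countable first-order language that names two semigroups, together with countably many axioms. Each axiom is a first-order sentence or has the form

> for every sequence $a_1,a_2,\dots$ there is an $n$ such that $\phi_n(a_1,\dots,a_n)$,

where the $\phi_n$ are first-order formulas. A pair $S,T$ *satisfies* the criterion if there is a model, of any cardinality, whose named semigroups are isomorphic to $S$ and $T$.

The relation of Theorem A has such a criterion. By Propositions 3.1 and 3.2, it says that some admissible quotients of $S$ and $T$ have an asymptotic joint enlargement.

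Both kinds of axiom pass to elementary substructures. So if a pair of countable semigroups satisfies a criterion, it has a countable model. Being a countable model is a $\boldsymbol\Pi^1_1$ condition. Hence the pairs of multiplication tables on $\omega$ that satisfy a given criterion form a $\boldsymbol\Sigma^1_2$ set.

Let $A\subseteq2^\omega$ be $\boldsymbol\Pi^1_2$ but not $\boldsymbol\Sigma^1_2$. The normal form for $\boldsymbol\Pi^1_2$ sets gives a continuous family of trees $B_z$ on $2\times\omega$ such that $z\in A$ if and only if $p[B_z]=2^\omega$. Let $B'$ be the full tree. By Corollary 6.2,
$$z\in A\iff S_{B_z}\text{ is Morita equivalent to }S_{B'}.$$
Enumerate $S_{B_z}$ in the order inherited from a fixed enumeration of $S_{B'}$. Its multiplication table is then a Borel function of $z$. A witness criterion for Morita equivalence would therefore make $A$ a $\boldsymbol\Sigma^1_2$ set, a contradiction. ∎

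### 6.4 Proof of D(3)

We use a classical result of Guaspari, Kechris and Sacks (see [Ke]). The set $C_1=\{x\in2^\omega:x\in L_{\omega_1^x}\}$ is lightface $\Pi^1_1$, contains no nonempty perfect set, and is uncountable if $V=L$.

Take computable trees $B,B'$ with $p[B]=2^\omega\setminus C_1$, provably in ZFC, and $p[B']=\{x:x(0)=0\}$. Cantor space splits into $\mathfrak c$ disjoint nonempty perfect sets, and each meets $p[B]$. So $|p[B]|=\mathfrak c$. By Corollary 6.2, $S_B$ and $S_{B'}$ are Morita equivalent if and only if $|C_1|=\mathfrak c$.

This holds if $V=L$. On the other hand, every $\boldsymbol\Pi^1_1$ set is a union of $\aleph_1$ Borel sets, and a Borel set containing no nonempty perfect set is countable. So $|C_1|\le\aleph_1$, and the semigroups are not Morita equivalent if the continuum hypothesis fails. Each of these two hypotheses is consistent with ZFC if ZFC is. ∎

### 6.5 Proof of D(4)

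Let $\Pi$ be the set of nonempty bounded open real intervals with rational endpoints. Write $I\prec J$ if $\bar J\subseteq I$ and $J$ is at most half as long as $I$. Put $S=M(\prec)$. Let $T$ be the semilattice $\{e_r:r\in\mathbb R\}\cup\{0\}$ in which distinct elements have product $0$.

Let $S$ act on $X=\Pi\cup\{0\}$ by $e_{IJ}J=I$, with all other products $0$. For $r\in\mathbb R$, let $X_r$ be the subact $\{I:r\in I\}\cup\{0\}$.

A ray with a tail $e_{I_0I_1},e_{I_1I_2},\dots$ has act $X_r$, where $\{r\}=\bigcap I_n$. Every other ray has act $\{0\}$. The only maps between these acts are identities and zero maps. The same is true of the ray acts $Te_r$ and $\{0\}$ over $T$. So $\mathcal R(S)\simeq\mathcal R(T)$.

The act $X$ is firm. Indeed, $X=SX$, and every tensor lying over $0$ equals $0\otimes0$. If $J,J'\succ I$ overlap, there is $K\succ J,J'$, so $e_{IJ}\otimes J=e_{IK}\otimes K=e_{IJ'}\otimes J'$. The intervals $J\succ I$ cover the connected set $I$, so there is just one tensor over $I$.

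Let $W$ be the firm act obtained by gluing disjoint copies of all the $X_r$ along $\{0\}$. The natural map $W\to X$ is surjective and not injective.

It is nevertheless monic in $S\text{-FAct}$. Let $f\colon Y\to W$ with $Y$ firm, and let $y\in Y$. Write $y=s_1y_1$, $y_1=s_2y_2,\dots$. If $f(y)$ is a nonzero element of the copy of $X_r$, the images of the $f(y_n)$ in $X$ are intervals shrinking to $r$. So $f$ is determined by its composite with $W\to X$.

Thus $S\text{-FAct}$ has a noninvertible map that is both monic and epic. The category $T\text{-FAct}$ has none, because firm acts over a semigroup with local units form a presheaf category [FLS]. Hence $S$ and $T$ are not Morita equivalent. ∎
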